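\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathcal{M}}
\newcommand{\cx}{\leqslant_{\mathrm{cx}}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Monotonicity of martingale transports]{Cyclical Monotonicity and Optimality of Martingale Transports in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martingale optimal transport, Cyclical monotonicity, Convex order, Dual attainment}

\begin{abstract}
An optimal martingale transport cannot be improved by rearranging finitely many of its paths. On the real line this monotonicity property is known to characterize optimality. We show that the characterization fails in every dimension $d\geqslant2$, for every continuous cost that distinguishes between martingale transports at all. It fails for strictly ordered marginals whose densities are bounded above and below on a cube. For the Euclidean distance cost, it fails with any prescribed target whose density is bounded below on some ball. In the positive direction, we prove that monotonicity characterizes optimality in all dimensions when the marginals are strictly ordered and the tails of the source are smaller than those of the target by a factor $\theta<1$. In this case the dual problem has a solution with integrable potentials. The strict order cannot be dropped, and no factor $\theta>1$ suffices.
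\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cyclical monotonicity turns optimal transport into a question about finite sets of points. For a continuous nonnegative cost, a transport plan of finite cost is optimal if and only if it is concentrated on a set where no finite rearrangement lowers the cost \cite{Pr,ST}. This article is about the corresponding statement for martingales.

Let $\mu,\nu$ be probability measures on $\R^d$ with finite first moments. A \textit{martingale transport} is the law $\pi$ of a pair $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $E[Y|X]=X$. By Strassen's theorem \cite{St}, the set $\MT(\mu,\nu)$ of these laws is nonempty exactly when $\mu\cx\nu$, that is, when $\int g\,d\mu\leqslant\int g\,d\nu$ for all convex $g$. The problem
\begin{equation}\label{mot}
\inf_{\pi\in\MT(\mu,\nu)}\int c(x,y)\,d\pi(x,y)
\end{equation}
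gives model-independent bounds for option prices \cite{BHP}, with $d$ the number of assets.

Beiglb\"ock and Juillet \cite{BJ} found the martingale form of cyclical monotonicity. A \textit{competitor} of a finitely supported measure $\alpha$ on $\R^d\times\R^d$ is a measure $\alpha'$ with the same two marginals such that
\[
\sum_y y\,\alpha'(x,y)=\sum_y y\,\alpha(x,y)\quad\text{for every }x.
\]
A set $\Gamma$ is \textit{$c$-monotone} if $\int c\,d\alpha\leqslant\int c\,d\alpha'$ whenever $\alpha$ is finitely supported in $\Gamma$ and $\alpha'$ is a competitor of $\alpha$. Such sets are also called finitely optimal, or martingale $c$-cyclically monotone. A transport is $c$-monotone if it is concentrated on a $c$-monotone set.

The \textit{monotonicity principle} says that optimizers of \eqref{mot} are $c$-monotone. It holds in every dimension \cite{BJ,Za,BG}, and it is a main tool for describing optimizers \cite{BJ,GKL}. For $d=1$, the converse was proved for special classes of costs in \cite{BJ,Gr}. Backhoff-Veraguas and Pammer \cite{BP} and Wiesel \cite{Wi} then proved it for continuous costs under growth conditions. Their arguments go through the stability of \eqref{mot} with respect to the marginals, and Br\"uckerhoff and Juillet \cite{BrJ} showed that stability fails for $d\geqslant2$. To our knowledge, the converse itself has remained undecided in these dimensions. We refer to \cite{MW} for recent work on continuity in higher dimensions, and to \cite{ELN} for monotonicity in weak transport.

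Our first result answers the question for every continuous cost. We call $c$ \textit{trivial} if $c(x,\cdot)-c(x',\cdot)$ is affine for all $x,x'$. An example is $|x-y|^2$. For a trivial cost, all martingale transports between two compactly supported measures have the same value.

One might hope to save the converse by excluding singular marginals, or marginals for which \eqref{mot} splits into separate problems. To address the second possibility, put $\Omega=\inter\conv\supp\nu$. We call $\mu\cx\nu$ \textit{strictly ordered} if $\Omega\neq\emptyset$ and
\[
\int g\,d\mu<\int g\,d\nu
\]
for every lower semicontinuous convex $g:\R^d\to[0,\infty]$ that is $\nu$-integrable and not affine on $\Omega$.

\begin{maintheorem}\label{main1}
Let $d\geqslant2$ and let $c:\R^d\times\R^d\to\R$ be continuous and not trivial. There are probability measures $\mu\cx\nu$ on an open cube $\Omega$ with the following properties.
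\begin{enumerate}
\item Some $\pi\in\MT(\mu,\nu)$ is $c$-monotone but not optimal.
\item Both measures have densities between two positive constants on $\Omega$, and they are strictly ordered.
\item For every $\theta>1$, we have $\mu\leqslant\theta\nu$ outside a compact subset of $\Omega$.
\end{enumerate}
\end{maintheorem}

For powers of the distance we can prescribe the target. It may be, for instance, Gaussian or uniform on a convex body.

\begin{maintheorem}\label{main2}
Let $d\geqslant2$, $p>0$ and $p\neq2$. Let $\nu$ be a probability measure with a finite moment of order $\max(1,p)$ which dominates a positive multiple of Lebesgue measure on some ball. There are a compactly supported $\mu\cx\nu$ and $\pi\in\MT(\mu,\nu)$ such that
\begin{enumerate}
\item $\pi$ is concentrated on a set which is $c$-monotone for every cost $c$;
\item $\pi$ neither minimizes nor maximizes $\int|x-y|^p\,d\pi$ over $\MT(\mu,\nu)$.
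\end{enumerate}
\end{maintheorem}

Both theorems come from a partition of the cube into infinitely many boxes, in which every wall ends on the next wall. In any finite subfamily the last wall prevents mass from crossing, and by induction all the others do too. In the whole family there is no last wall. The barycenters disturbed by an exchange across one wall can be restored with the help of the next wall, up to a quadratic error. Repeating this correction produces a convergent infinite rearrangement.

This mechanism pushes an error towards the boundary, where $\mu$ and $\nu$ give the same mass to the complements of certain convex sets. The next theorem shows that a gap between these masses rules it out.

\begin{maintheorem}\label{main3}
Let $d\geqslant1$ and let $\mu\cx\nu$ be strictly ordered. Assume that there are $\theta<1$ and a compact set $B\subset\Omega$ such that
\begin{equation}\label{tail}
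\mu(\R^d\setminus\inter K)\leqslant\theta\,\nu(\R^d\setminus K)\quad\text{for every closed convex }K\supset B.
\end{equation}
Let $c$ be continuous with $|c(x,y)|\leqslant a(x)+b(y)$, where $a\in L^1(\mu)$ and $b\in L^1(\nu)$ are Borel with values in $[0,\infty)$. For $\pi\in\MT(\mu,\nu)$ the following are equivalent.
\begin{enumerate}
\item $\pi$ is optimal.
\item $\pi$ is $c$-monotone.
\item There are $\varphi\in L^1(\mu)$, a lower semicontinuous $\psi\in L^1(\nu)$ with values in $(-\infty,\infty]$, and a Borel map $h:\R^d\to\R^d$ such that
\begin{equation}\label{dual}
\varphi(x)-\psi(y)+h(x)\cdot(y-x)\leqslant c(x,y)
\end{equation}
for $\mu$-a.e.\ $x$ and all $y$, with equality $\pi$-a.e.
\end{enumerate}
In particular, the dual problem of \eqref{mot} is attained.
\end{maintheorem}

Condition \eqref{tail} holds if $\mu$ has compact support in $\Omega$. It also holds if, outside a compact subset of $\Omega$, the measure $\mu$ is absolutely continuous and $\mu\leqslant\theta\nu$. Gaussian and multi-asset Black--Scholes marginals are therefore covered (Example \ref{examples}). Theorem \ref{main1} shows that $\theta<1$ cannot be replaced by any $\theta>1$. Theorem \ref{main2} with a Gaussian target shows that the strict order cannot be omitted. We do not decide the case $\theta=1$.

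Dual attainment is delicate already on the line \cite{BNT,BLO}. In higher dimensions, Ghoussoub, Kim and Lim \cite{GKL} construct potentials on the components of a monotone set. De March \cite{DM} proves a quasi-sure duality, under additional assumptions, on the components introduced in \cite{DT}. These potentials need not be integrable. A quasi-sure dual solution provides one particular set that carries exactly the optimizers, which is different from saying that every monotone set carries only optimizers. Our proof of Theorem \ref{main3} takes limits of finite dual solutions, in the spirit of \cite{GKL}. The use of irreducibility to obtain compactness of normalized convex potentials is familiar from \cite{BNT,BBST}. The additional ingredient is a truncation argument that turns \eqref{tail} into integrability.

\medskip
\noindent\textbf{Notation}:

Measures are nonnegative, and absolutely continuous ones are identified with their densities.

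$\cx$, $\MT(\cdot,\cdot)$: also used for finite measures of equal mass.

$\pi_x$: the conditional law of $Y$ given $X=x$.

$\Gamma_x$: the section $\{y:(x,y)\in\Gamma\}$.

$M(\sigma)=\int(1,y)\,\sigma(y)\,dy\in\R^{1+d}$: the mass and first moment of a function $\sigma$.

\section{Monotone sets and nested partitions}

We use the monotonicity principle in the following form.

\begin{theorem}[\cite{BG}, see also \cite{BJ,Za}]\label{necessity}
Let $\mu\cx\nu$, and let $c$ be continuous with $|c(x,y)|\leqslant a(x)+b(y)$ for some $a\in L^1(\mu)$, $b\in L^1(\nu)$. Then every optimizer of \eqref{mot} is concentrated on a $c$-monotone Borel set.
\end{theorem}

Under these assumptions an optimizer exists, since $\MT(\mu,\nu)$ is weakly compact and $c$ is uniformly integrable over it.

\begin{definition}
A totally ordered family of sets, called cells, is \textbf{nested} if each cell lies in an open or closed half-space that meets none of the earlier cells.
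\end{definition}

\begin{lemma}\label{rigid}
Let $(C_i)$ be nested. Let $\alpha$ be finitely supported in $\bigcup_iC_i\times C_i$, and let $\alpha'$ be a competitor of $\alpha$. Then $\alpha'$ is supported in the same union, and its restriction to each $C_i\times C_i$ is a competitor of the restriction of $\alpha$.

Consequently, a union of $c$-monotone sets $\Gamma_i\subset C_i\times C_i$ is $c$-monotone.
\end{lemma}

\begin{proof}
Let $C$ be the last cell charged by $\alpha$, and let $F$ be the support of the second marginal. Since $F$ is finite, some affine function $\ell$ is positive on $F\cap C$ and negative on $F\setminus C$. The nonnegative function
\[
(x,y)\mapsto\max(\ell(y),0)-1_C(x)\ell(y)
\]
has the same integral under $\alpha$ and $\alpha'$, by the definition of a competitor. It vanishes on the support of $\alpha$, and hence on that of $\alpha'$. On the latter support we therefore have $x\in C$ if and only if $y\in C$. So the restrictions of $\alpha$ and $\alpha'$ to $C\times C$ are competitors, and so are the remainders. The claim follows by induction on the number of charged cells.
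\end{proof}

We now introduce the partition. Let $d\geqslant2$ and $Q=(0,1]^d$. For $i\geqslant0$ put $I_i=(2^{-i-1},2^{-i}]$, $J_i=(2^{-i-1},1]$ and
\begin{equation}\label{cells}
C_{2i}=J_i\times I_i\times(0,1]^{d-2},\qquad C_{2i+1}=I_{i+1}\times J_i\times(0,1]^{d-2}.
\end{equation}
In the first two coordinates, the unions $C_0\cup\dots\cup C_n$ are the rectangles
\[
J_0\times J_0,\quad J_1\times J_0,\quad J_1\times J_1,\quad J_2\times J_1,\quad\dots
\]
Thus $(C_n)_{n\geqslant0}$ is a nested partition of $Q$. For $n\geqslant1$, the cell $C_n$ is separated from its predecessors by the hyperplane $L_n$, where
\[
L_{2i+1}=\{y_1=2^{-i-1}\},\qquad L_{2i}=\{y_2=2^{-i}\}.
\]
The following facts can be read off from \eqref{cells}.
\begin{itemize}
\item[(P1)] The hyperplanes $L_n$ and $L_{n+1}$ are perpendicular.
\item[(P2)] For $m\in\{n-2,n-1\}$ with $m\geqslant0$, the set $S_{m,n}=\overline{C}_m\cap\overline{C}_n$ is a $(d-1)$-dimensional box in $L_n$. We call it an \textit{interface}.
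\item[(P3)] All sides of $C_m$, $C_n$ and $S_{m,n}$ have lengths between $2^{-n-1}$ and $1$.
\end{itemize}

\section{Exchange of mass between cells}

In this section we redistribute mass among the cells without changing any cell's total mass or barycenter. We first treat an idealized problem, in which the exchanged mass sits on the interfaces.

\subsection{The linear problem}

A \textit{profile} is a bounded measurable function $f$ on an interface $S_{m,n}$. Its \textit{moment} is $w=\int_{S_{m,n}}(1,s)f(s)\,ds$. Its \textit{effect} is $w$ on the cell $m$, $-w$ on the cell $n$, and zero on the other cells.

\begin{lemma}\label{linear}
There is a constant $A=A(d)$ with the following property. Let $N\geqslant1$, and let $v_0,\dots,v_N\in\R^{1+d}$ have sum zero. Then there are $3N$ profiles, on interfaces between cells of index at most $N+1$, whose total effect is $v_j$ on the cell $j\leqslant N$ and zero on the cell $N+1$. Each of them satisfies $\|f\|_\infty\leqslant A^N\sum_j|v_j|$.
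\end{lemma}

\begin{proof}
\textbf{1}. Write $L_n=\{y_k=\tau\}$ and $w=(w_0,\dots,w_d)$, and set $E_n=\{w:w_k=\tau w_0\}$. Let $S\subset L_n$ be an interface with center $z$ and side lengths $l_j$, $j\neq k$. Every $w\in E_n$ is the moment of the profile
\[
f(s)=\frac1{|S|}\Big(w_0+12\sum_{j\neq k}\frac{(w_j-w_0z_j)(s_j-z_j)}{l_j^2}\Big).
\]
By (P3), $\|f\|_\infty\leqslant C_d\,2^{nd}|w|$ with a constant $C_d$ depending only on $d$.

\textbf{2}. Let now $w\in\R^{1+d}$ be arbitrary. With $k,\tau$ as above, put
\[
w''=(w_k-\tau w_0)(0,e_k),\qquad w'=w-w''.
\]
Then $w'\in E_n$, and $w''\in E_{n+1}$ by (P1). Both vectors have norm at most $3|w|$. Use step 1 to choose profiles with moments
\[
w'\text{ on }S_{n-1,n},\qquad w''\text{ on }S_{n-1,n+1},\qquad -w''\text{ on }S_{n,n+1}.
\]
Their total effect is $w$ on the cell $n-1$, $-w$ on the cell $n$, and zero on the cell $n+1$.

\textbf{3}. Apply step 2 for each $n=1,\dots,N$, with $w=v_0+\dots+v_{n-1}$. The effects telescope to the required ones.
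\end{proof}

\subsection{The infinite rearrangement}

\begin{proposition}\label{exchange}
Let $\kappa>0$, let $0\leqslant m<n\leqslant2$, and let $f_0$ be a profile on $S_{m,n}$ with moment zero. For all small $\varepsilon>0$ there are $\sigma_j=\sigma_j^\varepsilon\in L^1(Q)$, $j\geqslant0$, with $\sum_j\|\sigma_j\|_1<\infty$, such that
\begin{equation}\label{sigma}
\sum_j\sigma_j=0,\qquad \sigma_j\geqslant-2^{-j-2}\kappa\,1_{C_j},\qquad M(\sigma_j)=0.
\end{equation}
Moreover, for every uniformly bounded sequence of functions $u_j\in C(\overline Q)$,
\begin{equation}\label{expansion}
\sum_j\int u_j\sigma_j\,dy=\varepsilon\int_{S_{m,n}}(u_m-u_n)f_0\,ds+o(\varepsilon)\quad\text{as }\varepsilon\to0.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1}. We first thicken a profile into a layer. Let $f$ be a profile on $S_{i,j}$, and let $e$ be the unit normal pointing from $C_i$ into $C_j$. Let $\eta>0$ satisfy
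\begin{equation}\label{fits}
\|f\|_\infty\leqslant2^{-j-1}\eta.
\end{equation}
Define $\sigma(s+te)=\eta\operatorname{sign}f(s)$ for $s\in S_{i,j}$ and $t$ between $0$ and $f(s)/\eta$, and let $\sigma=0$ elsewhere. By (P3) and \eqref{fits}, the layer lies in $C_i\cup C_j$ up to a null set. Hence, almost everywhere,
\begin{equation}\label{signs}
\sigma\geqslant-\eta1_{C_i},\qquad-\sigma\geqslant-\eta1_{C_j}.
\end{equation}
Integration in $t$ gives $\|\sigma\|_1\leqslant\|f\|_\infty$ and
\begin{equation}\label{error}
M(\sigma)=\int_{S_{i,j}}(1,s)f\,ds+\frac{(0,e)}{2\eta}\int_{S_{i,j}}f^2\,ds.
\end{equation}
By the \textit{exchange with profile $f$ and density $\eta$} we mean the operation that adds $\sigma$ to $\sigma_i$ and $-\sigma$ to $\sigma_j$. It preserves the sum of all the functions $\sigma_k$. By \eqref{error}, it changes the vectors $M(\sigma_k)$ by the effect of $f$, up to errors whose norms add up to at most $\|f\|_\infty^2/\eta$.

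\textbf{2}. Start with all $\sigma_j=0$ and proceed in rounds. Round $N\geqslant1$ consists of at most $3N$ exchanges between cells of index at most $N+1$, all with density
\[
\eta_N=\kappa\,16^{-N-1}.
\]
Round 1 is the single exchange with profile $\varepsilon f_0$. It satisfies \eqref{fits} when $\varepsilon$ is small.

After round $N$, the vectors $v_j=-M(\sigma_j)$ have sum zero and vanish for $j>N+1$. Put $\delta_N=\sum_j|v_j|$, so that $\delta_1\leqslant\varepsilon^2\|f_0\|_\infty^2/\eta_1$. In round $N+1$ we use the profiles that Lemma \ref{linear} gives for $v_0,\dots,v_{N+1}$. They are bounded by $A^{N+1}\delta_N$.

Choose $R=R(d,\kappa)\geqslant1$ such that, for all $N\geqslant1$, the three numbers
\[
\frac{2^{N+3}A^{N+1}}{\eta_{N+1}},\qquad 6(N+1)A^{N+1},\qquad\frac{3(N+1)A^{2N+2}}{\eta_{N+1}}
\]
are at most $R^N$. The first bound shows that round $N+1$ satisfies \eqref{fits} whenever $R^N\delta_N\leqslant1$. The second shows that this round changes the family $(\sigma_j)$ by at most $R^N\delta_N$ in the norm $\sum_j\|\cdot\|_1$. The effects of the profiles cancel the old moments exactly, so the third bound gives
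\[
\delta_{N+1}\leqslant R^N\delta_N^2.
\]

\textbf{3}. Set $q_N=R^{N+1}\delta_N$. Then $q_{N+1}\leqslant q_N^2$ and $q_1=O(\varepsilon^2)$. Take $\varepsilon$ so small that $q_1\leqslant1/2$. By induction, every round can be performed and $q_N\leqslant2^{1-N}q_1$. Thus the family $(\sigma_j)$ converges in the norm $\sum_j\|\cdot\|_1$, and all rounds after the first contribute at most $2q_1=O(\varepsilon^2)$ to it. The limit has sum zero. Since $Q$ is bounded and $\delta_N\to0$, it also satisfies $M(\sigma_j)=0$ for all $j$.

The cell $j$ takes part only in rounds $N\geqslant N_j=\max(1,j-1)$. Using $3N\leqslant4^N$ we get
\[
\sum_{N\geqslant N_j}3N\eta_N\leqslant\frac{\kappa}{12}\,4^{-N_j}\leqslant2^{-j-2}\kappa.
\]
Together with \eqref{signs}, this proves \eqref{sigma}.

\textbf{4}. The layer used in round 1 has thickness $O(\varepsilon)$. By uniform continuity of $u_m-u_n$, its contribution to the left side of \eqref{expansion} is $\varepsilon\int(u_m-u_n)f_0\,ds+o(\varepsilon)$. The remaining rounds contribute $O(\varepsilon^2)$.
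\end{proof}

\begin{lemma}\label{improve}
Let $\nu$ be a finite measure with $\nu\geqslant\kappa1_Q\,dy$ for some $\kappa>0$. Let $\nu_j$ be its restriction to $C_j$, and let $x_j\in\inter C_j$ be the barycenter of $\nu_j$. Suppose that $c$ is continuous and that $c(x_m,\cdot)-c(x_n,\cdot)$ is not affine on $S_{m,n}$ for some $0\leqslant m<n\leqslant2$. Then there is a family $(\sigma_j)$ satisfying \eqref{sigma} such that
\[
\sum_j\int c(x_j,y)\sigma_j(y)\,dy<0.
\]
The measures $\nu_j+\sigma_j$ are nonnegative, their sum is $\nu|_Q$, and they have the same masses and barycenters as the $\nu_j$.
\end{lemma}

\begin{proof}
Let $u_j=c(x_j,\cdot)$. Let $-f_0$ be the component of $u_m-u_n$ orthogonal to the affine functions in $L^2(S_{m,n})$. Then $f_0$ is a nonzero profile with moment zero, and the right side of \eqref{expansion} equals $-\varepsilon\|f_0\|_2^2+o(\varepsilon)$. The last assertion follows from \eqref{sigma}.
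\end{proof}

\section{Monotone transports which are not optimal}

\subsection{Powers of the distance}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{1}. After a translation and a dilation, we may assume that $\nu\geqslant\kappa1_Q\,dy$. Write $Q$ as the intersection of half-spaces $H_1,\dots,H_{2d}$, and put
\[
D_k=\Big(\bigcap_{j>k}H_j\Big)\setminus H_k,\qquad k=1,\dots,2d.
\]
The convex sets $C_0,C_1,C_2,\dots$, followed by $D_1,\dots,D_{2d}$, form a nested partition of $\R^d$. Discard the cells of $\nu$-measure zero. For each remaining cell $C$, let $x_C\in C$ be the barycenter of $\nu|_C$, and set
\[
\mu=\sum_C\nu(C)\,\delta_{x_C},\qquad\pi=\sum_C\delta_{x_C}\otimes\nu|_C,\qquad\Gamma=\bigcup_C\{x_C\}\times C.
\]
Then $\mu$ has compact support, $\pi\in\MT(\mu,\nu)$ and $\pi(\Gamma)=1$. A measure on $\{x_C\}\times C$ is determined by its marginals. By Lemma \ref{rigid}, a finitely supported measure on $\Gamma$ therefore has no competitor but itself. This proves (1).

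\textbf{2}. The points $x_0\neq x_1$ lie on one side of $L_2$, and $x_2$ lies on the other. For at least one $m\in\{0,1\}$, the point $x_m$ is not the mirror image of $x_2$ in $L_2$. By Lemma \ref{powers}, the function $|x_m-\cdot|^p-|x_2-\cdot|^p$ is not affine on $S_{m,2}$. So Lemma \ref{improve} applies to each of the costs $\pm|x-y|^p$. In both cases
\[
\pi+\sum_j\delta_{x_j}\otimes\sigma_j
\]
belongs to $\MT(\mu,\nu)$ and is strictly cheaper than $\pi$.
\end{proof}

\subsection{General costs and marginals with densities}

\begin{proof}[Proof of Theorem \ref{main1}]
\textbf{1}. We first place the cube. Since $c$ is continuous and not trivial, there are $y,y'$ such that
\[
\Lambda(x)=c(x,y)+c(x,y')-2c\big(x,\tfrac{y+y'}2\big)
\]
is not constant. As $d\geqslant2$, some hyperplane $L$ contains $y$ and $y'$. There are points $z_0,z_1$ strictly on opposite sides of $L$ with $\Lambda(z_0)\neq\Lambda(z_1)$. Otherwise $\Lambda$ would be constant off $L$, and hence everywhere.

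Applying one similarity of $\R^d$ to both variables preserves martingale transports and competitors. We may thus assume that
\[
L=L_1,\qquad z_0\in\inter C_0,\qquad z_1\in\inter C_1,\qquad y,y'\in S_{0,1}.
\]
Let $\Omega=\inter Q$. For $i=0,1$, let $U_i$ be the uniform distribution on a small ball in $C_i$ centered at $z_i$, and set
\[
\nu=\kappa1_Q\,dy+\tfrac{1-\kappa}2(U_0+U_1).
\]
Define $\nu_j$ and $x_j$ as in Lemma \ref{improve}, and put $m_j=\nu(C_j)$. For small $\kappa$, the points $x_0,x_1$ are close to $z_0,z_1$, so $\Lambda(x_0)\neq\Lambda(x_1)$. Fix such a $\kappa$. Lemma \ref{improve} gives a family $(\sigma_j)$ with
\begin{equation}\label{gain}
\sum_j\int c(x_j,y)\sigma_j(y)\,dy=-3\gamma<0.
\end{equation}

\textbf{2}. We define the source. Let $r\in(0,1/2]$ and $N\geqslant2$, to be chosen in step 3. Let $\beta_j$ be the image of $\nu_j$ under $y\mapsto x_j+r(y-x_j)$. It has compact support in $\inter C_j$. Put
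\[
t_j=\begin{cases}1-r,&j\leqslant N,\\2^{-j-1},&j>N,\end{cases}\qquad
\mu_j=(1-t_j)\nu_j+t_j\beta_j,\qquad\mu=\sum_j\mu_j.
\]
For convex $g$ we have $\int g\,d\beta_j\leqslant r\int g\,d\nu_j+(1-r)m_jg(x_j)$. Since $r\leqslant1/2$, Jensen's inequality then gives
\begin{equation}\label{order}
\int g\,d\mu_j\leqslant\Big(1-\frac{t_j}2\Big)\int g\,d\nu_j+\frac{t_j}2\,m_jg(x_j).
\end{equation}
We have $t_j\geqslant2^{-j-1}$ for all $j$. By \eqref{sigma}, both $\frac{t_j}2\nu_j$ and $\frac{t_j}2\nu_j+\sigma_j$ are therefore nonnegative measures with mass $t_jm_j/2$ and barycenter $x_j$. Applying Jensen's inequality to them in \eqref{order}, we obtain
\[
\mu_j\cx\nu_j\qquad\text{and}\qquad\mu_j\cx\nu_j+\sigma_j.
\]
Let $\pi_j$ be optimal in $\MT(\mu_j,\nu_j)$, and let $\pi_j'$ be any element of $\MT(\mu_j,\nu_j+\sigma_j)$. Both $\pi=\sum_j\pi_j$ and $\pi'=\sum_j\pi_j'$ belong to $\MT(\mu,\nu)$. By Theorem \ref{necessity}, each $\pi_j$ is concentrated on a $c$-monotone subset of $C_j\times C_j$. Hence $\pi$ is $c$-monotone by Lemma \ref{rigid}.

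\textbf{3}. We compare the costs. Let $\omega$ be a nondecreasing modulus of continuity of $c$ on $\overline Q\times\overline Q$. Replace $c(x,y)$ by $c(x_j,y)$ in the $j$-th summand of $\int c\,d\pi$ or of $\int c\,d\pi'$. In either case the total changes by at most
\[
\sum_j\int\omega(|x-x_j|)\,d\mu_j\leqslant\omega(r\sqrt d)+\omega(\sqrt d)\Big(r+\sum_{j>N}m_j\Big).
\]
The number $\gamma$ does not depend on $r$ or $N$. Choose $r$ small and $N$ large so that this bound is at most $\gamma$. Then \eqref{gain} gives $\int c\,d\pi'\leqslant\int c\,d\pi-\gamma$, which proves (1).

\textbf{4}. The density of $\mu$ is at least $r\kappa$, and at most $r^{-d}$ times the supremum of the density of $\nu$. On $C_j\setminus\supp\beta_j$ we have $\mu\leqslant\nu$. For $j>N$ we have $\mu\leqslant(1+2^{-j-1}r^{-d})\nu$ on all of $C_j$. Given $\theta>1$, it follows that $\mu\leqslant\theta\nu$ outside finitely many of the compact sets $\supp\beta_j$. This proves (3).

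\textbf{5}. It remains to check the strict order. Let $g\geqslant0$ be convex, lower semicontinuous and $\nu$-integrable, with $\int g\,d\mu=\int g\,d\nu$. Then $g$ is finite and continuous on $\Omega$. By \eqref{order}, $\int g\,d\nu_j=m_jg(x_j)$ for every $j$. Hence $g$ agrees with an affine function $g_j$ on $\inter C_j$. By continuity and (P2), for every $n\geqslant1$,
\[
g_{n-1}=g_n\ \text{ on }L_n,\qquad g_{n-1}=g_{n+1}=g_n\ \text{ on }L_{n+1}.
\]
An affine function that vanishes on two different hyperplanes is zero. Thus all the $g_n$ coincide, and $g$ is affine on $\Omega$. This completes (2).
\end{proof}

\begin{remark}
The dimension enters through (P1) and (P2). The cell $C_{n+1}$ touches both $C_{n-1}$ and $C_n$ along one hyperplane, and this hyperplane is transversal to their common wall. A partition of the line has no such junctions.
\end{remark}

\section{Sufficiency and dual attainment}

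We now prove Theorem \ref{main3}. Every finite part of a monotone set has dual potentials. The task is to show that, after subtracting affine functions, these potentials stay bounded and have an integrable limit.

\begin{lemma}\label{finite}
Let $F$ be a nonempty finite $c$-monotone set, and let $F_1$ be its first projection. There are affine functions $\ell_x^F$, $x\in F_1$, such that
\begin{equation}\label{finitedual}
\ell_{x'}^F(y)-c(x',y)\leqslant\ell_x^F(y)-c(x,y)\quad\text{for all }(x,y)\in F,\ x'\in F_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_2$ be the second projection of $F$. The counting measure of $F$ minimizes the cost among its competitors, and this is a finite linear program over measures on $F_1\times F_2$. The multipliers for the mass and first moment at $x$ form an affine function $\ell_x^F$. Those for the second marginal form a function $-\psi^F$ on $F_2$. By duality and complementary slackness, $\ell_x^F(y)-\psi^F(y)\leqslant c(x,y)$ on $F_1\times F_2$, with equality on $F$.
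\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Theorem \ref{necessity} shows that (1) implies (2). Suppose that (3) holds and let $\pi'\in\MT(\mu,\nu)$. Integrate \eqref{dual} first against $\pi_x'$ and then against $\mu$. This gives
\[
\int\varphi\,d\mu-\int\psi\,d\nu\leqslant\int c\,d\pi',
\]
with equality for $\pi'=\pi$. So (3) implies (1). Since an optimizer exists, the last assertion of the theorem follows from the equivalence. It remains to show that (2) implies (3).

Enlarging $B$, we may assume that it is a polytope in $\Omega$ with an interior point $o$. Taking $K=\overline\Omega$ in \eqref{tail} gives $\mu(\Omega)=1$. Let $\Gamma$ be a $c$-monotone Borel set with $\pi(\Gamma)=1$. Choose a Borel set $X_0\subset\Omega$ of full $\mu$-measure such that, for $x\in X_0$, the measure $\pi_x$ is concentrated on $\Gamma_x$, has mean $x$ and integrates $b$. In particular, $x\in\conv\Gamma_x$. Replace $\Gamma$ by $\Gamma\cap(X_0\times\R^d)$, and set
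\[
k(x)=2a(x)+2\int b\,d\pi_x.
\]
This function is $\mu$-integrable.

\textbf{1}. We normalize the finite potentials. For nonempty finite $F\subset\Gamma$, take $\ell_x^F$ from Lemma \ref{finite} and define the convex function
\[
g_F=\max_{x\in F_1}\big(\ell_x^F-a(x)\big).
\]
From \eqref{finitedual} and the bound on $c$ we get, for $(x,y)\in F$,
\begin{equation}\label{sandwichF}
\ell_x^F\leqslant g_F+a(x)\ \text{ on }\R^d,\qquad g_F(y)\leqslant\ell_x^F(y)+a(x)+2b(y).
\end{equation}
Subtracting one affine function from all the $\ell_x^F$ preserves \eqref{finitedual} and \eqref{sandwichF}. So we may assume that $g_F\geqslant0=g_F(o)$. Put
\[
\lambda_F=\frac1{\max(1,\max_Bg_F)}\in(0,1].
\]
Fix an ultrafilter on the nonempty finite subsets of $\Gamma$ which contains $\{F:F\supset F_0\}$ for every finite $F_0\subset\Gamma$. All limits in $F$ are taken along it. Let
\[
\lambda=\lim\lambda_F\in[0,1],\qquad g=\lim\lambda_Fg_F:\R^d\to[0,\infty].
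\]
Then $g$ is convex, $g(o)=0$, and $g\leqslant1$ on $B$. Let $D=\{g<\infty\}$.

\textbf{2}. We show that $\Omega\subset\inter D$. Let $x\in X_0\cap\inter D$, and choose a simplex with vertices in $D$ that contains $x$ in its interior. By the first inequality in \eqref{sandwichF}, the affine functions $\lambda_F\ell_x^F$ are eventually bounded above on this simplex. The point $x$ is a convex combination of finitely many points of $\Gamma_x$. By the second inequality and $g_F\geqslant0$, the values $\lambda_F\ell_x^F(x)$ are therefore eventually bounded below. It follows that $\lambda_F\ell_x^F$ converges to an affine function $\tilde\ell_x$, and
\begin{equation}\label{sandwich}
\tilde\ell_x\leqslant g+\lambda a(x),\qquad g(y)\leqslant\tilde\ell_x(y)+\lambda\big(a(x)+2b(y)\big)\quad\text{for }y\in\Gamma_x.
\end{equation}
In particular, $\Gamma_x\subset D$. Since $\inter\overline D=\inter D$, condition \eqref{tail} now gives
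\[
\nu(\R^d\setminus\overline D)\leqslant\mu(\R^d\setminus\inter D)\leqslant\theta\,\nu(\R^d\setminus\overline D).
\]
Hence $\nu(\overline D)=1$ and $\Omega\subset\inter D$. So \eqref{sandwich} holds for every $x\in X_0$.

\textbf{3}. We prove integrability. Let $\bar g\leqslant g$ be the lower semicontinuous envelope of $g$. It is convex and agrees with $g$ on $\Omega$. Integrating \eqref{sandwich} against $\pi_x$ gives
\begin{equation}\label{drift}
\int\bar g\,d\pi_x\leqslant\bar g(x)+\lambda k(x),\qquad x\in X_0.
\end{equation}
For $T>1$, the function $t\mapsto\min(t,T)$ is concave, nondecreasing and $1$-Lipschitz. Thus
\[
\int\min(\bar g,T)\,d\nu\leqslant\int\min(\bar g,T)\,d\mu+\lambda\int k\,d\mu.
\]
For $t\geqslant1$, the closed convex set $\{\bar g\leqslant t\}$ contains $B$. So $\mu(\bar g>t)\leqslant\theta\,\nu(\bar g>t)$, and integration in $t$ yields
\[
\int\min(\bar g,T)\,d\mu\leqslant1+\theta\int\min(\bar g,T)\,d\nu.
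\]
Combine these two bounds and let $T\to\infty$. We obtain
\[
(1-\theta)\int\bar g\,d\nu\leqslant1+\int k\,d\mu<\infty.
\]
The second bound then shows that $\bar g$ is also $\mu$-integrable.

\textbf{4}. We show that $\lambda>0$. Suppose that $\lambda=0$. Then \eqref{drift} gives $\int\bar g\,d\nu\leqslant\int\bar g\,d\mu$. By the strict order, $g$ is affine on $\Omega$. It is nonnegative and vanishes at the interior point $o$, so $g=0$ on $\Omega$. On the other hand, $\lambda=0$ forces $\max_B\lambda_Fg_F=1$ eventually. This maximum is attained at one of the finitely many vertices of $B$. So $g=1$ at some vertex of $B$, a contradiction.

\textbf{5}. We construct the dual solution. By step 4, $\ell_x=\tilde\ell_x/\lambda=\lim\ell_x^F$ exists for all $x\in X_0$. The function
\[
\psi(y)=\sup_{x\in X_0}\big(\ell_x(y)-c(x,y)\big)
\]
is lower semicontinuous, and any one term of the supremum is a $\nu$-integrable lower bound for it. Passing to the limit in \eqref{finitedual}, we get $\psi(y)=\ell_x(y)-c(x,y)$ for $(x,y)\in\Gamma$. Together with \eqref{sandwich}, this gives
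\[
\int\psi\,d\pi_x=\ell_x(x)-\int c(x,y)\,d\pi_x(y)\leqslant\frac{\bar g(x)}\lambda+k(x).
\]
Hence $\psi\in L^1(\nu)$. The function
\[
\varphi(x)=\ell_x(x)=\int\big(\psi(y)+c(x,y)\big)\,d\pi_x(y),\qquad x\in X_0,
\]
is then Borel and $\mu$-integrable.

The gradient of $\ell_x$ satisfies \eqref{dual}, but it need not be measurable in $x$. To select a Borel version, let $(y_i,s_i)_{i\geqslant1}$ be dense in the epigraph of $\psi$. Since $c$ is continuous, a vector $h$ satisfies \eqref{dual} at $x$ for all $y$ if and only if
\[
\varphi(x)+h\cdot(y_i-x)\leqslant s_i+c(x,y_i)\quad\text{for all }i.
\]
The solutions form a nonempty closed convex set. Let $h(x)$ be its element of least norm. It is the limit of the least-norm solutions of the first $n$ inequalities, so it is Borel in $x$. The difference of the two sides of \eqref{dual} is nonnegative, and its $\pi_x$-integral is zero by the formula for $\varphi$. So equality holds $\pi$-a.e., which proves (3).
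\end{proof}

\begin{example}\label{examples}
Suppose that $\Omega\neq\emptyset$, and that some martingale transport has kernels with $\inter\conv\supp\pi_x=\Omega$ for $\mu$-a.e.\ $x$. The equality case of Jensen's inequality then shows that $\mu,\nu$ are strictly ordered. This applies to the following pairs.
\begin{enumerate}
\item $\mu=N(m,\Sigma_0)$ and $\nu=N(m,\Sigma_1)$, where $\Sigma_0$ and $\Sigma_1-\Sigma_0$ are positive definite. Here $\Omega=\R^d$.
\item The laws at times $0<s<t$ of a driftless $d$-dimensional geometric Brownian motion with a fixed starting point and nondegenerate covariance. Here $\Omega=(0,\infty)^d$.
\end{enumerate}
In both cases $d\mu/d\nu\leqslant1/2$ outside a compact subset of $\Omega$. If $B\subset\Omega$ is a compact set containing this subset in its interior, then \eqref{tail} holds with $\theta=1/2$, because boundaries of convex sets are Lebesgue null. So Theorem \ref{main3} applies to these marginals for every continuous cost of polynomial growth.
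\end{example}

\appendix
\section{Differences of powers of distances}

\begin{lemma}\label{powers}
Let $d\geqslant2$, $p>0$ and $p\neq2$. Let $x,x'$ lie strictly on opposite sides of a hyperplane $L$, and suppose that they are not mirror images in $L$. Then $\Delta(s)=|s-x|^p-|s-x'|^p$ is not affine on any nonempty relatively open subset of $L$.
\end{lemma}

\begin{proof}
Otherwise, being real analytic on $L$, the function $\Delta$ is affine on all of $L$. Let $u,u'$ be the projections of $x,x'$ onto $L$, and let $h,h'$ be their distances to $L$. Write $u'=u+\rho e$, where $\rho\geqslant0$ and $e$ is a unit vector parallel to $L$. Then
\[
\Delta(u+te)=(t^2+h^2)^{p/2}-\big((t-\rho)^2+h'^2\big)^{p/2}
\]
is affine in $t$.

If $\rho>0$, it is asymptotic to $p\rho\operatorname{sign}(t)|t|^{p-1}$ as $t\to\pm\infty$. This is possible for an affine function only if $p=2$.

If $\rho=0$, it is even and hence constant. In this case $h\neq h'$, and the function is asymptotic to $\frac p2(h^2-h'^2)|t|^{p-2}$. Again this forces $p=2$.
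\end{proof}

\end{document}
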